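\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\amb}{amb}

\begin{document}

\title[Reducing polynomial ambiguity]{The state cost of reducing the polynomial ambiguity of finite automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma_k(n)$ be the number of states needed, in the worst case, to replace a polynomially ambiguous automaton with $n$ states by an equivalent one that has $O(\ell^{k-1})$ accepting runs on words of length $\ell$. We prove that $2^{n-1}\leqslant\sigma_1(n)<2^n$, which determines the trade-off between polynomial and finite ambiguity to within a factor of two. More generally, we show that $\sigma_k(n)$ is $2^{n/k}$ up to a factor polynomial in $n$. The lower bounds extend to the supports of integer-valued rational series of polynomial growth.
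\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a nondeterministic finite automaton (NFA), without empty transitions and with any number of initial states. Let $\amb_\A(\ell)$ be the largest number of accepting runs of $\A$ on a word of length at most $\ell$. Recall that $\A$ is \emph{unambiguous} if $\amb_\A(\ell)\leqslant 1$ for all $\ell$, \emph{finitely ambiguous} if $\amb_\A$ is bounded, and \emph{polynomially ambiguous} if $\amb_\A$ is bounded by a polynomial. The structure of these automata was described by Mandel and Simon \cite{MS} and by Weber and Seidl \cite{WS}.

In 1989, Ravikumar and Ibarra \cite{RI} began a systematic study of the number of states that it costs to pass from one of these classes to a smaller one. The subset construction shows that $2^n-1$ states always suffice for an NFA with $n$ states. Leung proved that this many can be necessary, both in passing from arbitrary to polynomial ambiguity \cite{L98} and in passing from finite ambiguity to unambiguity \cite{L05}.

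The step from polynomial to finite ambiguity has proved harder. Whether it has superpolynomial cost at all was left open in \cite{RI,L98}. This was answered by Hromkovi\v{c} and Schnitger \cite{HS}, who used communication complexity to construct polynomially ambiguous automata of size polynomial in $r$ whose finitely ambiguous equivalents need $2^{\Omega(r^{1/3})}$ states. They also obtained superpolynomial separations between consecutive degrees of ambiguity. The survey of Salomaa, Salomaa and Smith \cite{SSS} points out that these bounds fall short of $2^{\Theta(n)}$, and records the precise trade-off as an open problem.

Our first result solves this problem to within a factor of two.

\begin{theorem}\label{finite}
For every $n\geqslant 2$ there is an NFA with $n$ states and ambiguity $O(\ell)$, over five letters, such that every equivalent finitely ambiguous NFA has at least $2^{n-1}$ states. For $n\geqslant 7$, the same holds over two letters with the bound $2^{n-6}$.
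\end{theorem}

The five-letter examples have equivalent deterministic automata with $2^{n-1}$ states. For them, finite ambiguity saves nothing over determinism, while linear ambiguity gives an exponential saving. Note that Theorem \ref{finite} places no restriction on the constant bounding the ambiguity. That constant can be exponential in the number of states \cite{WS}, and no larger, by recent work of Kiefer, Mazowiecki, Ryzhikov and Wi\'sniewski \cite{KMRW}.

Our second result treats all degrees of ambiguity at once. For $k\geqslant 1$, let $\sigma_k(n)$ be the least $N$ such that every polynomially ambiguous NFA with at most $n$ states is equivalent to an NFA with at most $N$ states and ambiguity $O(\ell^{k-1})$. In this notation, Theorem \ref{finite} gives $2^{n-1}\leqslant\sigma_1(n)\leqslant 2^n-1$.

\begin{theorem}\label{degree}
If $k\geqslant 1$ and $n\geqslant 2k$, then
$$2^{\lfloor n/k\rfloor-1}\leqslant\sigma_k(n)\leqslant 4n^3\,2^{n/k}.$$
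Moreover, the lower bound is witnessed by an NFA over six letters with ambiguity $O(\ell^k)$, and it applies to all equivalent automata with ambiguity $o(\ell^k)$.
\end{theorem}

Thus, up to a polynomial factor, lowering the degree from $k$ to $k-1$ is as expensive as lowering an arbitrary degree to $k-1$.

Both lower bounds come from a statement about matrices (Theorem \ref{periodic}): a certain language, accepted by a linearly ambiguous NFA with $m+1$ states, is not recognised by any periodic monoid of matrices of dimension less than $2^m$, over any field. Positivity plays no part in the argument, so the bounds also hold for automata with integer weights of either sign (Theorem \ref{series}).

We use three ideas from earlier work. The scheme of estimating in two ways what is lost along a chain of nested idempotents is borrowed from recent lower bounds for two-way automata \cite{O1,O2}. To pass from polynomial growth to periodic monoids, we use a product identity of Bell, Coons and Hare \cite{BCH}, which is closely related to Sch\"utzenberger's theory of rational series of polynomial growth \cite{Sch}. The upper bound uses the count of cliques and independent sets introduced by Indzhev and Kiefer \cite{IK} for complementing unambiguous automata.

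Section \ref{sec:rank} contains the bound for periodic monoids. We deduce Theorem \ref{finite} and the lower bound of Theorem \ref{degree} in Section \ref{sec:app}, and we prove the upper bound in Section \ref{sec:upper}.

\section{A dimension bound for periodic matrix monoids}\label{sec:rank}

Fix $m\geqslant 1$, and write $[h]=\{1,\ldots,h\}$, so that $[0]=\varnothing$. Let $\Gamma_m$ be the alphabet with letters $c_i$ and $z_i$ for $i\in[m]$, and $y_{ij}$ for $m\geqslant i>j\geqslant 1$. These letters act on the subsets $S$ of $[m]$ by
$$S\cdot c_i=S\cup\{i\},\qquad S\cdot z_i=S\setminus\{i\},\qquad
S\cdot y_{ij}=\begin{cases}(S\setminus\{i\})\cup\{j\}&\text{if }i\in S,\\ S&\text{if }i\notin S.\end{cases}$$
Words act from left to right. We set
$$L_m:=\{w\in\Gamma_m^*: 1\in\varnothing\cdot w\}.$$

Let $K$ be a field, and let matrices act on row vectors. A monoid morphism $\rho$ from a free monoid to $K^{d\times d}$ is \emph{periodic} if every $\rho(w)$ has a positive power that is idempotent. This is so whenever the image of $\rho$ is finite. We say that $\rho$ \emph{recognises} a language $L$ if $\rho(u)\neq\rho(v)$ whenever $u\notin L$ and $v\in L$.

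\begin{theorem}\label{periodic}
If a periodic morphism $\rho:\Gamma_m^*\to K^{d\times d}$ recognises $L_m$, then $d\geqslant 2^m$.
\end{theorem}

The action on subsets shows that this bound is attained. For the rest of the section we fix $\rho$ as in the theorem. For $i>1$ we have $i\in S$ if and only if $1\in S\cdot z_1y_{i1}$. Hence two words that send $\varnothing$ to different sets can be extended by a common suffix so that exactly one of them lies in $L_m$. It follows that
\begin{equation}\label{sep}
\varnothing\cdot u\neq\varnothing\cdot v\quad\Longrightarrow\quad\rho(u)\neq\rho(v).
\end{equation}

Let $0\leqslant h\leqslant m$ and $T\subseteq[m]\setminus[h]$. We say that a word $w$ has \emph{type} $(h,T)$ if
$$S\cdot w=(S\cap[h])\cup T\qquad\text{for all }S\subseteq[m].$$
The positive powers of such a word have the same type. The word $p_h:=z_{h+1}\cdots z_m$ has type $(h,\varnothing)$, and for $h\geqslant 1$ the word $p_hc_h$ has type $(h-1,\{h\})$. For $h\in[m]$ we may therefore define
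$$R_h:=\min\big\{\rk(\rho(v)-\rho(u)): u\text{ has type }(h,\varnothing),\ v\text{ has type }(h-1,\{h\})\big\}.$$

We will use the following elementary fact twice. If $E$ and $F$ are idempotent matrices with $EF=FE=F$, then $F$ and $E-F$ are orthogonal idempotents, and so
\begin{equation}\label{nested}
\rk(E-F)=\rk E-\rk F.
\end{equation}

The first of our two lemmas measures the rank that is lost when the elements of $[h]$ are inserted one at a time.

\begin{lemma}\label{chain}
Let $0\leqslant h\leqslant m$, and let $e$ be a word of type $(h,\varnothing)$ with $\rho(e)$ idempotent. Let $b_1,\ldots,b_h$ be words such that $S\cdot b_j=(S\cap[h])\cup\{j\}$ for all $S$. Then there is a word $f$ of type $(0,[h])$ that is a product of copies of $e,b_1,\ldots,b_h$ and satisfies
$$\rk\rho(e)-\rk\rho(f)\geqslant R_1+\cdots+R_h.$$
\end{lemma}

\begin{proof}
Put $f_h=e$. For $j=h,\ldots,1$ in turn, let $f_{j-1}$ be a positive power of $f_jb_jf_j$ whose image under $\rho$ is idempotent. By downward induction, $f_j$ has type $(j,[h]\setminus[j])$. Consequently, for $j\in[h]$, the word $f_jp_j$ has type $(j,\varnothing)$ and the word $f_{j-1}p_j$ has type $(j-1,\{j\})$.

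Since $f_{j-1}$ begins and ends with $f_j$, we can apply \eqref{nested} to $\rho(f_j)$ and $\rho(f_{j-1})$. This gives
\begin{align*}
\rk\rho(f_j)-\rk\rho(f_{j-1})&=\rk\big(\rho(f_j)-\rho(f_{j-1})\big)\\
&\geqslant\rk\big(\rho(f_jp_j)-\rho(f_{j-1}p_j)\big)\geqslant R_j.
\end{align*}
Now sum over $j$ and take $f=f_0$.
\end{proof}

The next lemma is the main step. Any element $j<h$ can be inserted by first inserting $h$ and then applying $y_{hj}$. We show that all of these insertions can be made to fix one common subspace, of codimension at most $R_h$.

\begin{lemma}\label{double}
For every $h\in[m]$ we have $R_h\geqslant 1+R_1+\cdots+R_{h-1}$.
\end{lemma}

\begin{proof}
Choose $u$ of type $(h,\varnothing)$ and $v$ of type $(h-1,\{h\})$ such that $\Delta:=\rho(v)-\rho(u)$ has rank $R_h$. Among the words of type $(h-1,\varnothing)$, choose a word $e$ for which $E:=\rho(e)$ has least rank. Replacing $e$ by a power, we may assume that $E$ is idempotent.

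Let $j\in[h-1]$. The word
$$a_j:=e\,u\,y_{hj}\,e$$
has type $(h-1,\varnothing)$, because $h$ is absent when $y_{hj}$ is applied. Choose $N_j\geqslant 1$ such that $F_j:=\rho(a_j)^{N_j}$ is idempotent. We have $EF_j=F_jE=F_j$, and $\rk F_j\geqslant\rk E$ by the choice of $e$. Thus \eqref{nested} gives $F_j=E$.

We now replace the first occurrence of the factor $u$ in $a_j^{N_j}$ by $v$; that is, we set
$$b_j:=e\,v\,y_{hj}\,e\,a_j^{N_j-1}.$$
Then $S\cdot b_j=(S\cap[h-1])\cup\{j\}$ for all $S$, and
\begin{equation}\label{common}
\rho(b_j)-E=\rho(b_j)-\rho(a_j)^{N_j}=E\Delta\,\rho\big(y_{hj}\,e\,a_j^{N_j-1}\big).
\end{equation}
The left factor $E\Delta$ in \eqref{common} does not depend on $j$.

Let $V$ be the row space of $E$, and let $U=\{x\in V:x\Delta=0\}$. Then
$$\dim V-\dim U\leqslant\rk\Delta=R_h.$$
Every $x\in U$ satisfies $xE=x$ and $xE\Delta=0$, so by \eqref{common} it is fixed by each of $\rho(b_1),\ldots,\rho(b_{h-1})$. Apply Lemma \ref{chain}, with $h-1$ in place of $h$, to the words $e,b_1,\ldots,b_{h-1}$, and let $f$ be the resulting word. Then $\rho(f)$ fixes $U$ pointwise, so $U$ is contained in the row space of $\rho(f)$.

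This containment is strict. Indeed, $\varnothing\cdot fu=[h-1]$ and $\varnothing\cdot fv=[h]$, so \eqref{sep} gives $\rho(f)\Delta\neq 0$, whereas $U\Delta=0$. Therefore
$$R_h\geqslant\dim V-\dim U\geqslant\rk E-\rk\rho(f)+1\geqslant 1+R_1+\cdots+R_{h-1}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{periodic}]
By Lemma \ref{double} and induction, $R_h\geqslant 2^{h-1}$ for all $h\in[m]$. Apply Lemma \ref{chain} with $h=m$, with $e$ the empty word, and with $b_j=c_j$. We obtain a word $f$ of type $(0,[m])$ such that
$$d\geqslant\rk\rho(f)+R_1+\cdots+R_m\geqslant\rk\rho(f)+2^m-1.$$
By \eqref{sep} we have $\rho(f)\neq\rho(fz_1)$. Hence $\rho(f)\neq 0$, and so $d\geqslant 2^m$.
\end{proof}

\section{Application to ambiguity and rational series}\label{sec:app}

We say that a language $L\subseteq\Sigma^*$ \emph{encodes} $L_m$ if there is a monoid morphism $\theta:\Gamma_m^*\to\Sigma^*$ with $\theta^{-1}(L)=L_m$. We first exhibit small automata for such languages.

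\begin{lemma}\label{witness}
Let $m\geqslant 1$. There is an NFA with $m+1$ states over five letters, and an NFA with $m+6$ states over two letters, each of which accepts a language encoding $L_m$ and has at most $\ell$ accepting runs on any word of length $\ell$.
\end{lemma}

\begin{proof}
We begin with an automaton over $\Gamma_m$. Its states are $s,1,\ldots,m$, with $s$ initial and $1$ final. The state $s$ has a loop on every letter, and a transition to $i$ on the letter $c_i$. On $[m]$, the letter $c_i$ acts as the identity, $z_i$ is undefined at $i$ and fixes the other states, and $y_{ij}$ sends $i$ to $j$ and fixes the other states. The set of states reached on a word $w$ is $\{s\}\cup(\varnothing\cdot w)$, so the automaton accepts $L_m$.

To obtain five letters, keep only $c_1$, $z_1$ and $y_{21}$, and add two letters that fix $s$ and act on $[m]$ as generators of the symmetric group. (When $m=1$, only $c_1$ and $z_1$ are needed.) The transition relation of each letter of $\Gamma_m$ is conjugate, by a permutation of $[m]$, to that of one of the letters we have kept. This defines the required morphism $\theta$.

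For two letters $a$ and $b$, we take the states $0,1,\ldots,m,t,t',s,s_1,s_2$, again with $s$ initial and $1$ final. The transitions are
\begin{align*}
a:\quad& i\to i-1 \bmod (m+1)\ \ (0\leqslant i\leqslant m),\quad t\to t,\quad t'\to t,\quad s\to s;\\
b:\quad& i\to i\ \ (1\leqslant i\leqslant m),\quad 0\to t',\quad t'\to t',\quad t\to 0,\\
& s\to s,\quad s\to s_1,\quad s_1\to s_2,\quad s_2\to 0.
\end{align*}
For $0\leqslant i\leqslant m$ and $r\in\{1,2,3\}$, let $W(i,r)=a^ib^ra^{m+1-i}$. This word ends in $a$, so it takes a set of states $\{s\}\cup S$, with $S\subseteq\{0,\ldots,m,t\}$, to another set of the same form. Let $\xi$ and $\tau$ be the bits recording whether $i\in S$ and whether $t\in S$. The prefix $a^i$ brings $i$ to $0$, and the suffix $a^{m+1-i}$ brings it back. Thus $W(i,r)$ changes the pair $(\xi,\tau)$ to
$$(\tau,\xi)\ \text{ if }r=1,\qquad(0,\xi\vee\tau)\ \text{ if }r=2,\qquad(1,\xi\vee\tau)\ \text{ if }r=3,$$
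and it leaves the rest of $S$ unchanged. Define
\begin{align*}
\theta(y_{ij})&=W(i,1)\,W(j,2)\,W(j,1),\\
\theta(z_i)&=W(i,1)\,W(0,2)\,W(0,1),\\
\theta(c_i)&=W(i,3)\,W(i,2)\,W(i,1).
\end{align*}
Each of these words preserves the condition $t\notin S$, and under that condition it acts on $S\cap[m]$ as the corresponding letter of $\Gamma_m$ does. Hence $\theta(w)$ is accepted if and only if $w\in L_m$.

In both automata, $s$ is the only state with two outgoing transitions on the same letter. It is not final, and it cannot be entered from another state. An accepting run is therefore determined by the position at which it leaves $s$.
\end{proof}

We next associate a periodic morphism to any morphism of polynomial growth. The identity \eqref{identity} below is taken from the classification of growth degrees by Bell, Coons and Hare \cite{BCH}; we include a short proof of it in the form that we need. Fix any matrix norm $\|\cdot\|$.

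\begin{lemma}\label{graded}
Let $k\geqslant 1$, and let $\rho:\Sigma^*\to\Q^{d\times d}$ be a monoid morphism. Suppose that the characteristic polynomial of every $\rho(w)$ has integer coefficients, and that $\max_{|w|\leqslant\ell}\|\rho(w)\|=o(\ell^k)$. Then there is a periodic morphism $\bar\rho:\Sigma^*\to\Q^{d\times d}$ with the following property. If $\bar\rho(u)=\bar\rho(v)$ and $\Delta=\rho(v)-\rho(u)$, then
$$\Delta\,\rho(w_1)\,\Delta\cdots\rho(w_{k-1})\,\Delta=0$$
for all words $w_1,\ldots,w_{k-1}$, where the product has $k$ factors $\Delta$.
\end{lemma}

\begin{proof}
Let $M$ be the image of $\rho$. The powers of each $X\in M$ grow at most polynomially, so all eigenvalues of $X$ have modulus at most one. By Kronecker's theorem, the nonzero ones are roots of unity, and these have degree at most $d$ over $\Q$. Let $a\geqslant d$ be a common multiple of the orders of the finitely many such roots of unity. Then $X^a$ is the direct sum of a zero map and a unipotent map. Hence the entries of $X^{at}$ are given by polynomials in $t$ for $t\geqslant 1$.

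For $X_1,\ldots,X_k,Y_1,\ldots,Y_k\in M$, the entries of
$$P(t_1,\ldots,t_k)=X_1^{at_1}Y_1\cdots X_k^{at_k}Y_k$$
are thus polynomials in the positive integers $t_1,\ldots,t_k$. For any fixed positive integers $\lambda_1,\ldots,\lambda_k$ we have $\|P(\lambda_1t,\ldots,\lambda_kt)\|=o(t^k)$. So these polynomials have total degree less than $k$, and taking one finite difference in each variable annihilates them. Evaluating this mixed difference at $(1,\ldots,1)$, we find that
\begin{equation}\label{identity}
(X_1^{2a}-X_1^a)Y_1\cdots(X_k^{2a}-X_k^a)Y_k=0.
\end{equation}

In the $\Q$-algebra spanned by $M$, let $I$ be the two-sided ideal generated by the matrices $X^{2a}-X^a$ with $X\in M$. By \eqref{identity} we have $I^k=0$. The spaces $V_i=\Q^dI^i$ form a chain
$$\Q^d=V_0\supseteq V_1\supseteq\cdots\supseteq V_k=0$$
of $M$-invariant subspaces. Let $\bar\rho$ be the induced action on the $d$-dimensional space $\bigoplus_{i<k}V_i/V_{i+1}$. The ideal $I$ acts there as zero, so $\bar\rho(w)^{2a}=\bar\rho(w)^a$ for all $w$, and $\bar\rho$ is periodic. If $\bar\rho(u)=\bar\rho(v)$, then $V_i\Delta\subseteq V_{i+1}$ for all $i<k$, and the stated product vanishes.
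\end{proof}

Recall that a function $g:\Sigma^*\to\Z$ has an \emph{integer linear representation of dimension $d$} if $g(w)=\alpha\rho(w)\beta$ for a morphism $\rho:\Sigma^*\to\Z^{d\times d}$, an integer row vector $\alpha$ and an integer column vector $\beta$. Its \emph{support} is the set of words on which it is nonzero. For an NFA with $d$ states, the number of accepting runs is such a function, and its support is the accepted language.

Given $L\subseteq\Sigma^*$ and a new letter $\#$, we write $L^{(k)}=L\#L\#\cdots\#L$, with $k$ factors $L$. When $k=1$, the new letter is not added to the alphabet.

\begin{theorem}\label{series}
Let $k\geqslant 1$ and suppose that $L$ encodes $L_m$. Let $g$ have an integer linear representation of dimension $d$. If $g$ has support $L^{(k)}$ and $\max_{|w|\leqslant\ell}|g(w)|=o(\ell^k)$, then $d\geqslant 2^m$.
\end{theorem}

\begin{proof}
We first minimise the representation over $\Q$. That is, we restrict it to the span of the rows $\alpha\rho(w)$, and then factor out the vectors $x$ with $x\rho(w)\beta=0$ for all $w$. This does not increase the dimension, and we keep the same notation. The new characteristic polynomials are monic rational factors of the old ones, so they have integer coefficients by Gauss's lemma.

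The rows $\alpha\rho(p)$ now span the whole row space, and the columns $\rho(q)\beta$ span the whole column space. Each entry of $\rho(w)$ is therefore a fixed linear combination of values $g(pwq)$, with $p$ and $q$ taken from a fixed finite set of words. Thus $\max_{|w|\leqslant\ell}\|\rho(w)\|=o(\ell^k)$, and Lemma \ref{graded} provides a periodic morphism $\bar\rho$.

Suppose that $d<2^m$, and let $\theta$ be a morphism with $\theta^{-1}(L)=L_m$. By Theorem \ref{periodic}, the periodic morphism $\bar\rho\circ\theta$ does not recognise $L_m$. Hence there are words $u\notin L$ and $v\in L$, neither containing $\#$, with $\bar\rho(u)=\bar\rho(v)$. Put $\Delta=\rho(v)-\rho(u)$. Lemma \ref{graded} gives
$$0=\alpha\,\Delta\,\rho(\#)\,\Delta\cdots\rho(\#)\,\Delta\,\beta=\sum_{w_1,\ldots,w_k\in\{u,v\}}\pm\, g(w_1\#\cdots\#w_k).$$
Exactly one of the words in this sum lies in $L^{(k)}$, namely $v\#\cdots\#v$. So exactly one term is nonzero, which is a contradiction.
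\end{proof}

The assumption that the weights are integers cannot be dropped. Giving weight $1/2$ to every transition of the first automaton in Lemma \ref{witness} produces a bounded function with a rational representation of dimension $m+1$, whose support encodes $L_m$.

\begin{proof}[Proof of Theorem \ref{finite}]
Take the automata of Lemma \ref{witness}, with $m=n-1$ and $m=n-6$ respectively. The number of accepting runs of an equivalent finitely ambiguous NFA is a bounded function, so Theorem \ref{series} applies with $k=1$. Such an NFA therefore has at least $2^m$ states.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{degree}]
Let $m=\lfloor n/k\rfloor-1\geqslant 1$, and let $L$ be the language of the five-letter automaton in Lemma \ref{witness}. Take $k$ copies of this automaton, and join the final state of each copy but the last to the initial state of the next by a transition labelled $\#$. Only the first initial state remains initial, and only the last final state remains final. The result has $k(m+1)\leqslant n$ states, accepts $L^{(k)}$, and has at most $\ell^k$ accepting runs on a word of length $\ell$. By Theorem \ref{series}, every NFA for $L^{(k)}$ with ambiguity $o(\ell^k)$ has at least $2^m$ states.
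\end{proof}

\section{Construction of automata of smaller ambiguity}\label{sec:upper}

Let $\A$ be a polynomially ambiguous NFA with at most $n$ states. We write $\delta(p,w)$ for the set of states reached from $p$ on the word $w$, and use the same notation with a set of states in place of $p$. We may assume that every state lies on some accepting run. Let $C_1,\ldots,C_r$ be the strongly connected components, numbered so that no transition decreases the index, and put $n_i=|C_i|$.

Between two states of the same component there is at most one path with a given label. For otherwise some state would have two distinct cycles with the same label, and repeating these would give exponential ambiguity.

We need the following theorem of Indzhev and Kiefer \cite{IK}: \emph{in a graph with $N$ vertices, the number of cliques multiplied by the number of independent sets is at most $(N+1)2^N$.} Here the empty set is counted in both families.

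\begin{lemma}\label{pieces}
There are real numbers $0\leqslant t_1\leqslant\cdots\leqslant t_r\leqslant n$ with the following property. If $p\in C_i$ and $q\in C_j$ with $i\leqslant j$, then the language $\{w:q\in\delta(p,w)\}$ is accepted by an unambiguous NFA $\U_{pq}$ with at most $2(n+1)2^{t_j-t_i}$ states.
\end{lemma}

\begin{proof}
Define a graph on $C_i$ by joining two distinct states if they both lie in $\delta(p,u)$ for some $p\in C_i$ and some word $u$. For $p\in C_i$, every set $\delta(p,u)\cap C_i$ is then a clique. For $q\in C_i$, every set $\{s\in C_i:q\in\delta(s,v)\}$ is independent, since two adjacent members would give two paths with the same label from a state of $C_i$ to $q$.

Write the number of cliques in $C_i$ as $2^{x_i}$, where $0\leqslant x_i\leqslant n_i$. By the theorem just quoted, $C_i$ has at most $(n+1)2^{n_i-x_i}$ independent sets. Set
$$t_i=n_1+\cdots+n_i-x_i.$$
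These numbers are nondecreasing and lie in $[0,n]$.

If $i=j$, we take for $\U_{pq}$ the component $C_i$ itself, with initial state $p$ and final state $q$. Suppose then that $i<j$, and let $D=C_i\cup\cdots\cup C_{j-1}$. We run the subset construction forwards on $D$ and backwards on $C_j$. The states of $\U_{pq}$ are the triples $(F,B,\varepsilon)$ in which $F\subseteq D$ meets $C_i$ in a clique, $B\subseteq C_j$ is independent, and $\varepsilon\in\{0,1\}$. There is a transition from $(F,B,\varepsilon)$ to $(F',B',\varepsilon')$ on the letter $a$ when
\begin{enumerate}
\item[(i)] $F'=\delta(F,a)\cap D$,
\item[(ii)] $B=\{s\in C_j:\delta(s,a)\cap B'\neq\varnothing\}$, and
\item[(iii)] $\varepsilon'=1$ if and only if $\varepsilon=1$ or $\delta(F,a)\cap B'\neq\varnothing$.
\end{enumerate}
The initial states are the triples $(\{p\},B,0)$, and the final states are the triples $(F,\{q\},1)$.

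On a word $w$ there is exactly one run that starts in an initial state and ends with $B=\{q\}$. Indeed, at the position given by a factorisation $w=uv$, conditions (i) and (ii) force
$$F=\delta(p,u)\cap D,\qquad B=\{s\in C_j:q\in\delta(s,v)\}.$$
These sets are admissible by the first paragraph, and (iii) determines the bits. The last bit is $1$ exactly when some path labelled $w$ starts at $p$, crosses from $D$ to $C_j$, and ends at $q$. Every path from $p$ to $q$ has this form. Thus $\U_{pq}$ is unambiguous and accepts the stated language. Its number of states is at most
$$2\cdot 2^{x_i}\cdot 2^{n_{i+1}+\cdots+n_{j-1}}\cdot(n+1)2^{n_j-x_j}=2(n+1)2^{t_j-t_i}.\qedhere$$
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{degree}]
Partition $[0,n]$ into $k$ consecutive intervals of length $n/k$. Define the \emph{level} of a state of $C_i$ to be the index of the interval containing $t_i$. No transition of $\A$ decreases the level.

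Let $\A'$ be the disjoint union of the automata $\U_{pq}$, taken over all pairs $p,q$ of the same level with $q$ reachable from $p$. For each transition of $\A$ from $q$ to $p'$ on a letter $a$ that increases the level, add transitions on $a$ from all final states of every $\U_{pq}$ to all initial states of every $\U_{p'q'}$. The initial states of $\A'$ are those of the $\U_{pq}$ with $p$ initial in $\A$, and its final states are those of the $\U_{pq}$ with $q$ final in $\A$. Cutting runs of $\A$ at the transitions that increase the level, we see that $\A'$ and $\A$ accept the same language.

An accepting run of $\A'$ visits at most $k$ of the automata $\U_{pq}$, and its part within each of them is an accepting run of that automaton. Since they are unambiguous, the whole run is determined by the list of automata visited and by the at most $k-1$ positions at which it passes from one to the next. Hence $\amb_{\A'}(\ell)=O(\ell^{k-1})$.

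Finally, there are at most $n^2$ pairs $p,q$, and $t_j-t_i\leqslant n/k$ whenever $C_i$ and $C_j$ have the same level. By Lemma \ref{pieces}, the number of states of $\A'$ is at most
$$2n^2(n+1)2^{n/k}\leqslant 4n^32^{n/k}.\qedhere$$
\end{proof}

\end{document}
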